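\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ahas}{\mathrm{Alg}^*_\ell}
\newcommand{\M}[1]{{}_{#1}M_2}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\rightarrowtail}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
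\DeclareMathOperator{\sy}{sy}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\indu}{ind}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\forg}{forg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Karoubi's fundamental theorem for stable theories]{Karoubi's fundamental theorem for all stable excisive homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti\~nas and Vega proved Karoubi's fundamental theorem for excisive, matricially stable homology theories of algebras with involution under three further hypotheses: that the theory be homotopy invariant, that it be hermitian stable, and that $1$ be of the form $\lambda+\lambda^*$ in the ground ring. We remove all three. The fundamental theorem and the $12$-term exact sequence hold for every excisive, $M_\infty$-stable homology theory, over every commutative ring with involution. The isomorphism is the boundary map of an explicit Toeplitz extension defined over $\Z$, and the proof does not use Karoubi's theorem. An example shows that stability under finite matrices is not enough.
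\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\ell$ be any commutative unital ring with involution, and let $\ahas$ be the category of not necessarily unital $\ell$-algebras with semilinear involution. An extension $I\into A\onto C$ in $\ahas$ will be called \emph{semi-split} if it has an $\ell$-linear section that commutes with the involutions. An \emph{excisive homology theory} is a functor $H:\ahas\to\fT$ to a triangulated category, together with a distinguished triangle
\[
H(C)[1]\overset{\partial}\longrightarrow H(I)\to H(A)\to H(C)
\]
for each semi-split extension, natural in the extension. As in \cite{cv}, $[1]$ denotes the inverse of the suspension. We say that $H$ is \emph{$M_\infty$-stable} if it inverts the corner inclusions $A\to M_\infty A$, and \emph{homotopy invariant} if it inverts the inclusions $A\to A[x]$.

For $\epsilon\in\ell$ \emph{unitary}, that is, $\epsilon\epsilon^*=1$, let $\M{\epsilon}A$ be $M_2A$ with the involution
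\[
\begin{bmatrix}a&b\\ c& d\end{bmatrix}\mapsto\begin{bmatrix}d^*&\epsilon b^*\\ \epsilon^*c^*& a^*\end{bmatrix}.
\]
Let $\Lambda=\Z\times\Z$, with the involution that exchanges the factors, and write $\Lambda A=\Lambda\otimes_\Z A$. The forgetful and hyperbolic maps of hermitian $K$-theory are induced by the diagonal embeddings
\[
\eta:A\to\Lambda A,\qquad \phi_\epsilon:\Lambda A\to\M{\epsilon}A.
\]
Karoubi \cite{karfund} introduced rings with involution, called $V'$ and $U'$ in \cite{cv}, which represent the cones of $\eta$ and $\phi_1$. For $M_\infty$-stable $H$ there are triangles
\begin{equation}\label{intro:tri}
\begin{gathered}
H(V'A)[1]\to H(A)\overset{\eta}\longrightarrow H(\Lambda A)\to H(V'A),\\
H(U'A)[1]\to H(\Lambda A)\overset{\phi_1}\longrightarrow H(\M{1}A)\to H(U'A).
\end{gathered}
\end{equation}
Our main result is the following.

\begin{thm}\label{intro:main}
Let $\ell$ be a commutative ring with involution, $\epsilon\in\ell$ a unitary element and $H:\ahas\to\fT$ an $M_\infty$-stable excisive homology theory. There is an isomorphism
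\[
H(\M{\epsilon}V'A)\cong H(\M{-\epsilon}U'A)[1],
\]
natural in $A\in\ahas$.
\end{thm}

In other words, the fiber of the $\epsilon$-hermitian forgetful map is the loop object of the fiber of the $(-\epsilon)$-hermitian hyperbolic map. In \cite{cv} these fibers are represented by rings of polynomial paths $V$ and $U$, whose definition is recalled in Section \ref{sec:fund}.

\begin{coro}\label{intro:coro}
Let $\ell$, $\epsilon$ and $H$ be as in Theorem \ref{intro:main}.
\begin{enumerate}
\item[i)] If $H$ is homotopy invariant, then $H(\M{\epsilon}VA)\cong H(\M{-\epsilon}UA)[1]$, naturally in $A$.
\item[ii)] If $H(\Lambda A)=0$ for all $A$, then $H(\M{\epsilon}A)\cong H(\M{-\epsilon}A)[2]$, naturally in $A$. In particular $H\circ\M{\epsilon}$ is $4$-periodic.
\end{enumerate}
\end{coro}

The closest earlier result is the bivariant fundamental theorem of Corti\~nas and Vega \cite[Theorem 1.6]{cv}. They suppose that
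\begin{equation}\label{intro:lambda}
\lambda+\lambda^*=1\quad\text{for some }\lambda\in\ell,
\end{equation}
and prove part i) of the corollary for the universal homotopy invariant, matricially and hermitian stable theory $j^h:\ahas\to kk^h$. When the involution of $\ell$ is trivial, \eqref{intro:lambda} says that $2$ is invertible, so it excludes $\ell=\Z$ and $\ell=\F_2$. Theorem \ref{intro:main} requires neither \eqref{intro:lambda}, nor homotopy invariance, nor hermitian stability. Moreover, our class of semi-split extensions is the smallest of the four considered in \cite{cv}, so our excision hypothesis is the weakest. The proof in \cite{cv} reduces the statement to Karoubi's theorem \cite{karfund}, which assumes \eqref{intro:lambda} and depends on a computation of Clauwens \cite{clau}. Our proof uses no result of $K$-theory.

Much is known about hermitian $K$-theory itself. Schlichting \cite{schl} extended Karoubi's theorem to dg categories in which $2$ is invertible. Karoubi \cite{karper} gave a version for arbitrary rings in terms of enlarged orthogonal groups. Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle \cite{nine} proved a version for Poincar\'e $\infty$-categories. It shows that over a general ring the passage from $U$ to $V$ changes the type of the forms, from quadratic to even or from even to symmetric, as well as their sign. Homotopy invariant hermitian $K$-theory of schemes on which $2$ is not invertible is studied in \cite{chn,hl}. These results concern invariants of categories of modules or complexes, and do not apply to an arbitrary homology theory of algebras. Conversely, hermitian $K$-theory is not excisive, so Theorem \ref{intro:main} does not contain them. The theorem shows that no change in the type of forms is needed once excision holds.

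The $12$-term sequence of \cite[Th\'eor\`eme 4.3]{karfund} and \cite[Theorem 1.9]{cv} holds in the same generality. Fix $D\in\fT$ and put $H_n(A)=\hom_\fT(D,H(A)[n])$. The embeddings $\phi_\epsilon$ and $\eta$ induce maps
\[
H_n(\Lambda A)\xrightarrow{\hyp_\epsilon}H_n(\M{\epsilon}A)\xrightarrow{\forg_\epsilon}H_n(\Lambda\,\M{\epsilon}A)\cong H_n(\Lambda A);
\]
the last isomorphism is given in Lemma \ref{lem:corner}. The flip $t$ of $\Lambda$ acts on $H_n(\Lambda A)$. Set
\begin{align*}
{}_\epsilon W_n&=\coker(\hyp_\epsilon),& k_n&=\Ker(1-t)/\im(1+t),\\
{}_\epsilon W'_n&=\Ker(\forg_\epsilon),& k'_n&=\Ker(1+t)/\im(1-t).
\end{align*}

\begin{thm}\label{intro:12}
Under the hypotheses of Theorem \ref{intro:main}, for all $A$, $D$ and $n\in\Z$ there is a cyclic exact sequence
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccc}
k_n&\to&{}_{-\epsilon}W_{n+1}&\to&{}_\epsilon W'_{n-1}&\to&k'_n&\to&{}_{-\epsilon}W'_n&\to&{}_{-\epsilon}W_n\\
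\uparrow&&&&&&&&&&\downarrow\\
{}_\epsilon W_n&\leftarrow&{}_\epsilon W'_n&\leftarrow&k'_n&\leftarrow&{}_{-\epsilon}W'_{n-1}&\leftarrow&{}_\epsilon W_{n+1}&\leftarrow&k_n.
\end{array}
\]
\end{thm}

The sections are arranged as follows. Section \ref{sec:prelis} reduces the problem to group-valued theories of rings with involution and collects their formal properties. In Section \ref{sec:uv} we show that $U'$ and $V'$ are invertible for the tensor product, as was done in \cite[Section 1.4]{karfund} and \cite[Section 10]{cv} for the theories considered there. We then prove a form of Atiyah's rotation trick \cite{atiyah}: a boundary map between invertible rings that is always surjective is always bijective. Section \ref{sec:toep} is the core of the paper. It constructs an extension with kernel equivalent to $V'$ and quotient equivalent to the skew-hermitian version of $U'$, and shows that its boundary map is surjective. The construction compares two lattices in a hermitian plane over $\Z[z,z^{-1}]$, and the change of sign comes from the identity $z-1=-z(z-1)^*$. The use of a Toeplitz extension to prove periodicity for an abstract functor is due to Cuntz \cite{cuntz}. The use of Laurent polynomials to shift degrees in hermitian theory is classical; see \cite{ran,karfund}. Theorem \ref{intro:main} and its corollary are proved in Section \ref{sec:fund}, and Theorem \ref{intro:12} in Section \ref{sec:12}. Section \ref{sec:finite} shows that $M_\infty$-stability cannot be weakened to stability under finite matrices.

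\section{Preliminaries}\label{sec:prelis}

\subsection{Matrices and stability}
A \emph{$*$-ring} is an object of $\mathrm{Alg}^*_\Z$. Tensor products are taken over $\Z$ and carry the tensor product involution. We often write $RA$ for $R\otimes A$. The rings $M_n$ ($n\le\infty$) of finite integer matrices carry the transposition, and $E_{ij}$ are the matrix units. We write $e_1,e_2$ for the minimal idempotents of $\Lambda$, and $\M{\pm1}$ for $\M{\pm1}\Z$. For a ring $R$, let $\indu R$ be $R\times R^{\mathrm{op}}$ with the involution $(x,y)^*=(y,x)$. If $R$ is a $*$-ring, then $e_1\otimes x+e_2\otimes y\mapsto(x,y^*)$ is a $*$-isomorphism $\Lambda R\cong\indu R$.

Let $\Phi\in\GL_n(\ell)$ satisfy $\Phi=\mu\Phi^*$ with $\mu\in\ell$ unitary. We write $M_n^\Phi A$ for $M_nA$ with the involution $x\mapsto\Phi^{-1}x^*\Phi$. Thus $\M{\epsilon}A=M_2^{w_\epsilon}A$, where
\[
w_\epsilon=\begin{bmatrix}0&\epsilon\\1&0\end{bmatrix}=\epsilon w_\epsilon^*.
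\]
The matrix $g=\diag(\Phi^{-1},1)$ satisfies $g^*(w_\epsilon\otimes\Phi)g=w_{\epsilon\mu}\otimes1$. Hence $x\mapsto g^{-1}xg$ is a natural $*$-isomorphism
\begin{equation}\label{eq:absorb}
\M{\epsilon}(M_n^\Phi A)\cong\M{\epsilon\mu}(M_nA).
\end{equation}
It preserves the subalgebra of block diagonal matrices.

Define $*$-homomorphisms $\gamma,\gamma':\Lambda A\to\Lambda\,\M{\epsilon}A$ by
\[
\gamma(e_i\otimes x)=e_i\otimes xE_{ii},\qquad\gamma'(e_i\otimes x)=e_i\otimes xE_{3-i,3-i}.
\]
The next lemma is standard; compare \cite[Subsection 2.4]{cv}.

\begin{lem}\label{lem:corner}
Let $H$ be an $M_\infty$-stable functor on $\ahas$.
\begin{enumerate}
\item[i)] For $n\le\infty$, the maps $\iota_k:A\to M_nA$, $x\mapsto xE_{kk}$, all induce the same isomorphism.
\item[ii)] $H(\gamma)=H(\gamma')$ is an isomorphism.
\item[iii)] If $\Phi\in\GL_m(\Z)$ and $\Psi\in\GL_n(\Z)$ are symmetric and $m\ge1$, then $H$ inverts the corner inclusion $\M{\epsilon}M_m^\Phi A\to\M{\epsilon}M_{m+n}^{\Phi\oplus\Psi}A$.
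\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by the transposition $(2\,3)$ fixes $\iota_1$, so it acts trivially on $H(M_\infty A)$. All transpositions are conjugate, so they all act trivially. This proves i) for $n=\infty$. For finite $n$, the composite $A\to M_nA\to M_\infty M_nA\cong M_\infty A$ of the upper left corners is a corner inclusion. Hence $H$ inverts $\iota_1:A\to M_nA$, and therefore also $M_nA\subset M_\infty A$. This gives i).

Conjugating the $e_2$-component by $w_\epsilon$ defines a $*$-isomorphism $\Lambda\,\M{\epsilon}A\cong\Lambda M_2A$. It carries $\gamma$ and $\gamma'$ to $\iota_1$ and $\iota_2$, which proves ii). The isomorphism \eqref{eq:absorb} carries the map of iii) to $\M{\epsilon}M_mA\subset\M{\epsilon}M_{m+n}A$, which is inverted by i).
\end{proof}

\subsection{Theories of $*$-rings}
\begin{defi}\label{defi:theory}
A \emph{theory} is a sequence $h=(h_n)_{n\in\Z}$ of functors from $*$-rings to abelian groups, with natural long exact sequences for semi-split extensions, which inverts the corner inclusions
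\[
R\to M_\infty R,\qquad M_m^\Phi R\to M_{m+n}^{\Phi\oplus\Psi}R
\]
for all $R$ and all $\Phi,\Psi$ as in Lemma \ref{lem:corner} iii). A $*$-ring is \emph{acyclic} if all theories vanish on it. A $*$-homomorphism is an \emph{equivalence} if all theories invert it. We write $R\simeq S$ if $R$ and $S$ are joined by a zig-zag of equivalences.
\end{defi}

If $h$ is a theory, then so is $h(-\otimes S)$ for any $*$-ring $S$. Hence equivalences and acyclic rings are preserved under tensoring with $S$. Observe also that $M_m^\Phi\simeq\Z$ for every symmetric $\Phi\in\GL_m(\Z)$. By Lemma \ref{lem:corner}, for $H$, $\epsilon$ and $A$ as in Theorem \ref{intro:main} and $D\in\fT$, the formula
\begin{equation}\label{eq:hH}
h_n(R)=\hom_\fT(D,H(R\otimes\M{\epsilon}A)[n])
\end{equation}
defines a theory.

Let $\Gamma$ be Karoubi's cone. It is the $*$-ring of $\N\times\N$ integer matrices with finitely many distinct entries and a bounded number of nonzero entries in each row and column. Put $\Sigma=\Gamma/M_\infty$. The projection $\Gamma\to\Sigma$ has an additive section \cite[p.~92]{ct}. Both groups are the direct sums of their diagonal, strictly upper triangular and strictly lower triangular parts. Choosing sections on the first two parts and transposing, we obtain a section that commutes with the involution. We fix one such section.

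Two $*$-homomorphisms $f,g:R\to S$ are \emph{orthogonal} if $f(R)g(R)=0$. An \emph{isometry} of a unital $*$-ring is an element $s$ with $s^*s=1$. It defines a $*$-endomorphism $\ad(s):x\mapsto sxs^*$.

\begin{lem}\label{lem:basic}
Let $h$ be a theory.
\begin{enumerate}
\item[i)] If $f$ and $g$ are orthogonal, then $h(f+g)=h(f)+h(g)$.
\item[ii)] If $s$ is an isometry of a unital $*$-ring $R$, then $h(\ad(s))=\id$.
\item[iii)] A $*$-ring with zero multiplication is acyclic.
\item[iv)] $\Gamma$ is acyclic. Hence $h_{n+1}(\Sigma R)\cong h_n(R)$, naturally in $R$.
\item[v)] The flip of $\Sigma\otimes\Sigma$ acts on $h(\Sigma\Sigma)$ as $-1$.
\end{enumerate}
\end{lem}
\begin{proof}
i) We have $h(R\times R)=h(R)\oplus h(R)$, and $f+g$ is the diagonal followed by the $*$-homomorphism $(x,y)\mapsto f(x)+g(y)$.

ii) The endomorphism of $M_\infty R$ defined by $\diag(s,1,1,\dots)$ fixes $\iota_2$ and carries $\iota_1$ to $\iota_1\circ\ad(s)$. Apply Lemma \ref{lem:corner} i).

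iii) If $R^2=0$, then taking the $(1,1)$-entry is a $*$-homomorphism $M_\infty R\to R$. Its composites with $\iota_1$ and $\iota_2$ are $\id$ and $0$.

iv) Identify $\N$ with a countable disjoint union of copies of $\N$. Let $\omega:\Gamma\to\Gamma$ be the map $x\mapsto\diag(x,x,\dots)$. Let $s_1\in\Gamma$ be the isometry onto the first copy, and $s_2\in\Gamma$ the isometry that moves each copy to the next. Then $\omega$ is the orthogonal sum of $\ad(s_1)$ and $\ad(s_2)\circ\omega$. Thus $h(\omega)=\id+h(\omega)$.

v) Let $I=\Ker(\Gamma\Gamma\to\Sigma\Sigma)$. By iv), $h_{n+1}(\Sigma\Sigma)\cong h_n(I)$, compatibly with the flips. The semi-split extension $M_\infty M_\infty\into I\onto M_\infty\Sigma\times\Sigma M_\infty$ has a boundary map
\[
h_n(M_\infty\Sigma)\oplus h_n(\Sigma M_\infty)\to h_{n-1}(M_\infty M_\infty).
\]
By iv) and naturality, this map is an isomorphism on each summand, for every $n$. Hence $h_n(I)$ is its kernel. The flip exchanges the two summands. It acts trivially on the target, because it fixes $E_{11}\otimes E_{11}$. Therefore it acts on the kernel as $-1$.
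\end{proof}

\subsection{Cones}
The \emph{cone} of a $*$-homomorphism $f:R\to S$ is the pullback
\[
\Gamma_f=\Sigma R\times_{\Sigma S}\Gamma S.
\]
It is functorial in the arrow $f$, and it is unital when $f$ is. Our fixed section identifies $\Gamma_f$ with $\Sigma R\oplus M_\infty S$ as a group with involution, naturally in $f$. It follows that $\Gamma_f\otimes Q=\Gamma_{f\otimes Q}$. It also follows that an extension of arrows whose two components are semi-split (respectively, additively split) gives a semi-split (respectively, additively split) extension of cones. No compatibility between the two sections is needed.

Comparing $M_\infty S\into\Gamma_f\onto\Sigma R$ with $M_\infty S\into\Gamma S\onto\Sigma S$, we get a natural long exact sequence
\begin{equation}\label{eq:les}
h_n(R)\xrightarrow{h(f)}h_n(S)\overset{j}\longrightarrow h_n(\Gamma_f)\overset{b}\longrightarrow h_{n-1}(R)\xrightarrow{h(f)}h_{n-1}(S).
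\end{equation}
Thus $f$ is an equivalence if and only if $\Gamma_f$ is acyclic. A morphism of arrows whose components are equivalences induces an equivalence of cones.

We shall need to deal with a surjection that has no section commuting with the involutions. The next lemma replaces the averaging of sections that \eqref{intro:lambda} would allow. From now on $B=\Z[z,z^{-1}]$, with $z^*=z^{-1}$.

\begin{lem}\label{lem:addsplit}
A surjective $*$-homomorphism $q:R\to S$ with an additive section and an acyclic kernel is an equivalence.
\end{lem}
\begin{proof}
Let $\sigma=(z-1)B$. Then $\sigma=\sigma_+\oplus\sigma_+^*$, where $\sigma_+$ is spanned by the elements $z^n-1$ with $n>0$. An additive section over $\sigma_+\otimes S$ therefore extends to a section of $\sigma\otimes q$ that commutes with the involutions. Since $\sigma\otimes\Ker q$ is acyclic, $\sigma\otimes q$ is an equivalence, and so $\sigma\otimes\Gamma_q$ is acyclic. It now suffices to construct a surjection $h_{n+1}(\sigma)\to h_n(\Z)$ for every theory $h$, and to apply it to the theories $h(-\otimes\Gamma_q)$.

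Let $\tau\subset\Gamma$ be the $*$-subring generated by the unilateral shift $s$. It contains $M_\infty$, and $\tau/M_\infty=B$. Let $\tau_0$ be the preimage of $\sigma$. The extension $M_\infty\into\tau_0\onto\sigma$ is semi-split. Since $1=E_{11}+ss^*$, parts i) and ii) of Lemma \ref{lem:basic} show that $h(M_\infty)\to h(\tau)$ is zero. The map $h(\tau_0)\to h(\tau)$ is injective, because $\tau\to\tau/\tau_0=\Z$ is split by the unit. Hence $h(M_\infty)\to h(\tau_0)$ is zero, and $\partial:h_{n+1}(\sigma)\to h_n(M_\infty)\cong h_n(\Z)$ is onto.
\end{proof}

\section{The rings $U'$ and $V'$}\label{sec:uv}

Let $\delta=\pm1$. For the homomorphisms $\eta:\Z\to\Lambda$ and $\phi_\delta:\Lambda\to\M{\delta}$, put
\[
V'=\Gamma_\eta,\qquad U'_\delta=\Gamma_{\phi_\delta},\qquad U'=U'_1.
\]
The arrow $\phi_\delta\otimes\M{\epsilon}A$ is the inclusion of the block diagonal matrices in $\M{\delta}(\M{\epsilon}A)$. By \eqref{eq:absorb} it depends, up to natural isomorphism, only on the product $\delta\epsilon$. Hence
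\begin{equation}\label{eq:sign}
U'_{-1}\otimes\M{\epsilon}A\cong U'\otimes\M{-\epsilon}A.
\end{equation}
We call a $*$-ring $P$ \emph{invertible} if $PP'\simeq\Sigma^{\otimes r}$ for some $*$-ring $P'$ and some $r\ge0$. A tensor product of invertible rings is invertible.

\begin{lem}\label{lem:uv}
We have $V'U'_\delta\simeq\Sigma\,\M{\delta}$. The rings $V'$ and $U'_\delta$ are invertible.
\end{lem}
\begin{proof}
The multiplication $m:\Lambda\Lambda\to\Lambda$ is a $*$-homomorphism, split by $\eta\otimes1$. Its kernel is the copy of $\Lambda$ spanned by $e_1\otimes e_2$ and $e_2\otimes e_1$. On this kernel $1\otimes\phi_\delta$ restricts to the equivalence $\gamma'$. The extension of arrows
\[
(\Ker m\to\Lambda\,\M{\delta})\into(\Lambda\Lambda\to\Lambda\,\M{\delta})\onto(\Lambda\to0)
\]
thus yields an equivalence $\Lambda U'_\delta\to\Sigma\Lambda$. Its composite with $\eta\otimes U'_\delta$ is the canonical projection $\pi:U'_\delta\to\Sigma\Lambda$. Hence $V'U'_\delta=\Gamma_{\eta\otimes U'_\delta}\simeq\Gamma_\pi$. Next, the extension of arrows
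\[
(M_\infty\,\M{\delta}\to0)\into(U'_\delta\to\Sigma\Lambda)\onto(\Sigma\Lambda=\Sigma\Lambda)
\]
shows that $\Gamma_\pi\simeq\Sigma\,\M{\delta}$. The last assertion follows because $w_\delta\otimes w_\delta$ is symmetric, so that $\M{\delta}\otimes\M{\delta}\simeq\Z$.
\end{proof}

\begin{lem}\label{lem:scalar}
Let $P$ be invertible, and let $f:P\to P$ and $g:R\to P$ be $*$-homomorphisms. For every theory $h$, the map $h(f)$ sends the image of $h(g)$ into itself.
\end{lem}
\begin{proof}
Let $Q=PP'\simeq\Sigma^{\otimes r}$. By Lemma \ref{lem:basic} iv), there is an isomorphism of functors
\begin{equation}\label{eq:cancel}
h_n\cong h_{n+r}(Q\otimes-).
\end{equation}
By Lemma \ref{lem:basic} v), the flip of $Q\otimes Q$ acts as $(-1)^r$ in every theory. It conjugates $f\otimes1\otimes1\otimes1$ into $1\otimes1\otimes f\otimes1$, so these two maps agree on $h(PP'PP')$ for every $h$. Replace $h$ by $h(-\otimes PP)$ and use \eqref{eq:cancel} twice to cancel the factors on which neither map acts. We find that $f\otimes1$ and $1\otimes f$ agree on $h(PP)$ for every $h$.

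Now let $h'=h(P'\otimes-)$. By \eqref{eq:cancel}, it is enough to see that $h'(1\otimes f)$ preserves the image of $h'(1\otimes g):h'(PR)\to h'(PP)$. This holds because $h'(1\otimes f)=h'(f\otimes1)$ and $(f\otimes1)(1\otimes g)=(1\otimes g)(f\otimes1)$.
\end{proof}

\begin{prop}\label{prop:rot}
Let $X\into Z\onto Y$ be a semi-split extension of $*$-rings with $X$ and $Y$ invertible. If $h(X)\to h(Z)$ is zero for every theory $h$, then $Z$ is acyclic.
\end{prop}
\begin{proof}
Write $q:Z\to Y$ for the projection. By hypothesis, in every theory $h(q)$ is injective and $\partial:h_{n+1}(Y)\to h_n(X)$ is surjective. Tensoring the extension on the left with $Z$ and with $Y$ gives a commutative square
\[
\begin{CD}
h_{n+1}(ZY)@>{\partial}>>h_n(ZX)\\
@V{h(q\otimes1)}VV@VV{h(q\otimes1)}V\\
h_{n+1}(YY)@>{\partial}>>h_n(YX).
\end{CD}
\]
The top map is surjective and the right one is injective. By Lemma \ref{lem:scalar}, the image of the left map is invariant under the flip of $YY$. It therefore equals the image of $h(1\otimes q):h_{n+1}(YZ)\to h_{n+1}(YY)$, which the bottom map annihilates. Hence $h_n(ZX)=0$ for all $h$ and $n$. As $X$ is invertible, $Z\otimes\Sigma^{\otimes r}$ is acyclic for some $r$, and thus so is $Z$.
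\end{proof}

\section{A Toeplitz extension}\label{sec:toep}

\subsection{Two lattices}
Equip $\Q(z)^2$ with the hermitian form $\langle v,w\rangle=v_{(1)}^*w_{(1)}-v_{(2)}^*w_{(2)}$, where the subscripts denote coordinates. Equip its endomorphism ring with the adjoint involution. Consider the $B$-lattices and vectors
\[
L=B^2,\qquad L'=\{(f,g)\in L:f(1)=g(1)\},\qquad v_0=(1,1),\qquad v_1=(z,1).
\]
Since $v_1-v_0=(z-1,0)$, the vectors $v_0,v_1$ are a $B$-basis of $L'$. Their Gram matrix is
\[
\begin{bmatrix}0&z-1\\z^{-1}-1&0\end{bmatrix}=(z^{-1}-1)\,w_{-z}.
\]
A scalar factor does not affect adjoints. Hence $\cB=\mathrm{End}_B(L')$ is closed under the involution, and the basis $v_0,v_1$ identifies it with $\M{-z}B$. Put
\[
\cI=\cB\cap\mathrm{End}_B(L),\qquad Y=\Gamma_{\cI\subset\cB}.
\]

On $\mathrm{End}(L'/(z-1)L')$ the involution of $\cB$ induces that of $\M{-1}$. The latter is $x\mapsto\tr(x)-x$, so it has the same form in every basis. We use the basis $v_1-v_0,\,v_0$ to define a surjective $*$-homomorphism
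\[
\ev:\cB\to\M{-1}.
\]
Let $T\subset\M{-1}$ be the $*$-subring of upper triangular matrices.

\begin{lem}\label{lem:Y}
We have $\cI=\ev^{-1}(T)$, and the induced maps
\[
Y\longrightarrow\Gamma_{T\subset\M{-1}}\longleftarrow U'_{-1}
\]
are equivalences.
\end{lem}
\begin{proof}
An element of $\cB$ preserves $L$ if and only if it preserves
\[
(z-1)L=(z-1)L'+\Z(v_1-v_0).
\]
This proves the first assertion. The map on the left is then an additively split surjection. Its kernel is the cone of the identity of $\Ker(\ev)$, which is acyclic. So it is an equivalence by Lemma \ref{lem:addsplit}. The map on the right is induced by $\Lambda\subset T$. This inclusion is an equivalence, being a section of the diagonal projection $T\to\Lambda$, whose kernel has zero multiplication.
\end{proof}

\subsection{Operators}
Put $L_+=\Z[z]^2$ and $L'_+=L_+\cap L'=\Z[z]v_0\oplus\Z[z]v_1$. The group $L_+$ has the basis
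\[
g_{2n}=(z^n,0),\qquad g_{2n+1}=(0,z^n)\qquad(n\ge0).
\]
It also has the basis $g'_0=g_0$, $g'_1=g_1$, $g'_i=g_{i-1}+g_i$ $(i\ge2)$. For $n\ge1$, the subgroup $z^nL'_+$ is spanned by the $g'_i$ with $i>2n$. Let $p$ be the projection of $L_+$ onto $\Z g_0$ along the other $g_i$. It is the first diagonal matrix unit in both bases.

Let $\cT'$ be the set of additive endomorphisms $x$ of $L_+$ that agree on $z^nL'_+$, for large $n$, with some element of $\cB$. That element is unique; we call it the \emph{symbol} $\sy(x)$. An element of $\cB$ maps $z^mL'_+$ into any given $z^nL'_+$ if $m$ is large, and $z^mL'_+$ is a direct summand of $L_+$. Hence $\cT'$ is a ring and $\sy:\cT'\to\cB$ is a surjective ring homomorphism. Its kernel $F'$ is the ring of finite matrices in the basis $(g'_i)$.

Let $\cT\subset\cT'$ be the subring of endomorphisms that agree on $z^nL_+$, for large $n$, with an element of $\cI$. The kernel $F$ of $\sy:\cT\to\cI$ is the ring of finite matrices in the basis $(g_i)$. An additive section sends $y\in\cI$ to the Toeplitz operator $\widehat y$, which applies $y$ and then discards the negative powers of $z$. The constant term of $\langle\,,\rangle$ is a symmetric form on $L_+$, with matrix $\diag(1,-1,1,-1,\dots)$ in the basis $(g_i)$. For this form the adjoint of $\widehat y$ is $\widehat{y^*}$. Thus $\cT$ is a $*$-ring, and
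\[
F\into\cT\onto\cI
\]
is a semi-split extension with $F\cong M_2^{\diag(1,-1)}M_\infty$.

We do not put an involution on $\cT'$. Instead we form the $*$-ring
\[
\cS=\{(x,y)\in\indu\cT':\sy(y)=\sy(x)^*\}.
\]
The map $(x,y)\mapsto\sy(x)$ defines an extension
\[
\indu F'\into\cS\onto\cB.
\]
It is semi-split. Indeed, $\cB$ is a free abelian group, so $\sy$ has an additive section $r$, and the section $y\mapsto(r(y),r(y^*))$ commutes with the involutions. The unital $*$-homomorphism
\[
\kappa:\cT\to\cS,\qquad\kappa(x)=(x,x^*)
\]
maps the first extension to the second and covers the inclusion $\cI\subset\cB$. Taking cones, we obtain a semi-split extension
\begin{equation}\label{eq:main}
X\into Z\onto Y,\qquad X=\Gamma_{F\to\indu F'},\quad Z=\Gamma_\kappa.
\end{equation}

\begin{lem}\label{lem:X}
The maps $\Z\to F$, $1\mapsto p$, and $\iota:\Lambda\to\indu F'$, $(m,n)\mapsto(mp,np)$, induce an equivalence $V'\to X$.
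\end{lem}
\begin{proof}
They form a morphism of arrows, since $\kappa(p)=(p,p)$. In the basis $(g_i)$ the first is a composite of corner inclusions as in Definition \ref{defi:theory}. In the basis $(g'_i)$ the second is the corner inclusion $\Lambda\to\Lambda M_\infty$.
\end{proof}

\subsection{Surjectivity of the boundary map}
Call an idempotent $c\in\cT'$ \emph{lagrangian} if $\sy(c)^*=1-\sy(c)$. It then defines a unital $*$-homomorphism
\[
\psi_c:\Lambda\to\cS,\qquad\psi_c(e_1)=(c,1-c).
\]
Together with the unit $\Z\to\cT$, this is a morphism of arrows $\eta\to\kappa$. It induces a $*$-homomorphism $\bar\psi_c:V'\to Z$. Consider the decomposition
\[
L_+=N\oplus N',\qquad N=\Z[z]v_0,\quad N'=\Z g_0\oplus\Z[z]v_1,
\]
and let $a$ be the projection onto $N$ along $N'$. It belongs to $\cT'$, and its symbol is $E_{11}$ in the basis $v_0,v_1$. Hence $a$ and $1-a$ are lagrangian.

\begin{lem}\label{lem:lag}
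Let $h$ be a theory.
\begin{enumerate}
\item[i)] If two lagrangian idempotents $c$ and $c'$ have the same image, then $h(\psi_c)=h(\psi_{c'})$ and $h(\bar\psi_c)=h(\bar\psi_{c'})$.
\item[ii)] $h(\bar\psi_a)=h(\bar\psi_{1-a})=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be the image of a lagrangian idempotent $c$; note that $0\ne E\ne L_+$. Let $\cT'_E$ be the ring of those $x\in\cT'$ that preserve $E$ and act on $E$ and on $L_+/E$ as multiplication by integers $\chi_1(x)$ and $\chi_2(x)$. Put
\[
\cS_E=\{(x,y)\in\cS:x,y\in\cT'_E,\ \chi_1(y)=\chi_2(x),\ \chi_2(y)=\chi_1(x)\}.
\]
This is a unital $*$-subring of $\cS$, and
\[
\pi_E:\cS_E\to\Lambda,\qquad(x,y)\mapsto(\chi_1(x),\chi_2(x))
\]
is a unital $*$-homomorphism. The components of an element of its kernel vanish on $E$ and take values in $E$, so the kernel has zero multiplication. The map $\psi_c$ takes values in $\cS_E$ and is a section of $\pi_E$. Hence $\pi_E$ is an equivalence, and so is the induced map $\Gamma_{\Z\to\cS_E}\to V'$. All sections of an equivalence induce the same map in $h$. Since $\psi_c$, $\psi_{c'}$, $\bar\psi_c$ and $\bar\psi_{c'}$ factor through such sections, i) follows.

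For ii), let $T_0\subset\cT$ be the ring of constant matrices $x\in M_2(\Z)$ that preserve the line $\Z v_0\subset\Z^2$. It is contained in $\cT'_N$. The line is its own orthogonal complement in $\Z^2$, so $T_0$ is a $*$-subring. For $x\in T_0$ and $w\in\Z^2$ we have
\[
\chi_1(x^*)\langle v_0,w\rangle=\langle v_0,xw\rangle=\chi_2(x)\langle v_0,w\rangle.
\]
Hence $\kappa(T_0)\subset\cS_N$. The homomorphism
\begin{equation}\label{eq:nu}
\nu=\pi_N\circ\kappa:T_0\to\Lambda
\end{equation}
is onto, and its kernel has zero multiplication. So it is an equivalence by Lemma \ref{lem:addsplit}. It follows that $\kappa:T_0\to\cS_N$ is an equivalence, and that its cone is acyclic. Both $\psi_a$ and $\psi_{1-a}=\psi_a\circ t$ take values in $\cS_N$. Therefore $\bar\psi_a$ and $\bar\psi_{1-a}$ factor through that cone.
\end{proof}

\begin{prop}\label{prop:null}
For every theory $h$, the map $h(X)\to h(Z)$ is zero.
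\end{prop}
\begin{proof}
The matrix $u=\diag(z,1)$ is a unitary element of $\cI$, and $uv_0=v_1$. Its Toeplitz operator $s=\widehat u\in\cT$ is an isometry, with $ss^*=1-p$. Put
\[
c=sas^*+p.
\]
This is an idempotent with symbol $u\sy(a)u^*$, so it is lagrangian. Its image is $sN\oplus\Z g_0=N'$, which is also the image of $1-a$.

In $\cT$ and $\cS$, respectively, we have
\begin{gather*}
1=ss^*+p,\\
(c,1-c)=(sas^*,s(1-a)s^*)+(p,0)=\kappa(s)\,(a,1-a)\,\kappa(s)^*+\iota(e_1).
\end{gather*}
Since $ps=0=s^*p$, the map $\psi_c$ is the orthogonal sum of $\ad(\kappa(s))\circ\psi_a$ and $\iota$. Likewise, $\bar\psi_c$ is the orthogonal sum of $\ad(\bar s)\circ\bar\psi_a$ and the composite $\bar\iota:V'\to X\to Z$, where $\bar s$ is the isometry $(1\otimes s,1\otimes\kappa(s))$ of $Z$. Lemmas \ref{lem:basic} and \ref{lem:lag} now give
\begin{equation}\label{eq:diff}
h(\iota)=h(\psi_{1-a})-h(\psi_a):h(\Lambda)\to h(\cS)
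\end{equation}
and
\[
h(\bar\iota)=h(\bar\psi_{1-a})-h(\bar\psi_a)=0.
\]
The proposition follows by Lemma \ref{lem:X}.
\end{proof}

\section{Karoubi's fundamental theorem}\label{sec:fund}

\begin{thm}\label{thm:fund}
The homomorphism $\kappa:\cT\to\cS$ is an equivalence. For every theory $h$, the boundary map of \eqref{eq:main} and the equivalences of Lemmas \ref{lem:Y} and \ref{lem:X} define an isomorphism
\[
\theta:h_{n+1}(U'_{-1})\cong h_{n+1}(Y)\overset{\partial}\longrightarrow h_n(X)\cong h_n(V').
\]
\end{thm}
\begin{proof}
The rings $X$ and $Y$ are invertible by Lemmas \ref{lem:uv}, \ref{lem:Y} and \ref{lem:X}. By Propositions \ref{prop:null} and \ref{prop:rot}, $Z=\Gamma_\kappa$ is acyclic. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
For a $*$-ring $R$, put $H'(R)=H(R\otimes\M{\epsilon}A)$. Tensoring \eqref{eq:main} with $\M{\epsilon}A$ gives a semi-split extension in $\ahas$. So we have morphisms in $\fT$
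\[
H'(U'_{-1})[1]\to H'(\Gamma_{T\subset\M{-1}})[1]\leftarrow H'(Y)[1]\overset{\partial}\longrightarrow H'(X)\leftarrow H'(V'),
\]
all natural in $A$. Apply Lemmas \ref{lem:Y} and \ref{lem:X} and Theorem \ref{thm:fund} to the theories \eqref{eq:hH}. We see that $\hom_\fT(D,-)$ inverts each of these morphisms, for every $D$. Hence they are isomorphisms. The last term is $H(\M{\epsilon}V'A)$, and by \eqref{eq:sign} the first is $H(\M{-\epsilon}U'A)[1]$.
\end{proof}

For a homomorphism of $*$-rings $f:R\to S$, put
\[
E_f=\{(r,g)\in R\times S[x]:g(1)=f(r)\},\qquad P_f=\{(r,g)\in E_f:g(0)=0\},
\]
where $x^*=x$. The algebras $UA$ and $VA$ of \cite{cv} are the tensor products of $A$ with $U=P_{\phi_1}$ and $V=P_\eta$.

\begin{proof}[Proof of Corollary \ref{intro:coro}]
i) The map $q:E_f\to S$, $(r,g)\mapsto g(0)$, has kernel $P_f$. It is semi-split by $y\mapsto(0,(1-x)y)$. The extension of arrows $(P_f\to0)\into(E_f\to S)\onto(S=S)$ shows that $\Sigma P_f\to\Gamma_q$ is an equivalence. The map $R\to E_f$, $r\mapsto(r,f(r))$, is a polynomial homotopy equivalence whose composite with $q$ is $f$. Let $H'$ be as in the preceding proof, for either sign of $\epsilon$. Since it is homotopy invariant, we get isomorphisms
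\[
H'(\Gamma_f)[1]\cong H'(\Gamma_q)[1]\cong H'(\Sigma P_f)[1]\cong H'(P_f),
\]
natural in $A$. Take $f=\eta$ and $f=\phi_1$, and apply Theorem \ref{intro:main}.

ii) By \eqref{intro:tri}, \eqref{eq:absorb} and Lemma \ref{lem:corner}, there are natural isomorphisms
\[
H(\M{\epsilon}V'A)[1]\cong H(\M{\epsilon}A),\qquad H(\M{-\epsilon}U'A)\cong H(\M{-\epsilon}A).
\]
Apply Theorem \ref{intro:main} again.
\end{proof}

\section{The $12$-term exact sequence}\label{sec:12}

As in \cite{karfund} and \cite{cv}, the sequence depends on the computation of one composite. In the next statement, $j$ and $b$ are the maps of \eqref{eq:les} for $\eta$ and for $\phi_{-1}$, respectively.

\begin{prop}\label{prop:1-t}
For every theory $h$, the composite
\[
h_n(\Lambda)\overset{j}\longrightarrow h_n(V')\xrightarrow{\theta^{-1}}h_{n+1}(U'_{-1})\overset{b}\longrightarrow h_n(\Lambda)
\]
is $1-t$.
\end{prop}
\begin{proof}
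Let $T_0$ and $\nu$ be as in \eqref{eq:nu}. We denote a homomorphism and the map it induces in $h$ by the same letter. An element $x\in T_0$ acts on $v_0$ by $\chi_1(x)$. It acts by $\chi_2(x)$ on $(z-1)L/(z-1)L'\cong L/L'$, which is spanned by $v_1-v_0$. Hence the composite
\begin{equation}\label{eq:tnu}
T_0\subset\cT\xrightarrow{\sy}\cI\xrightarrow{\ev}T\to\Lambda\quad\text{is}\quad t\nu.
\end{equation}
In particular $h(T_0)\to h(\cT)$ is injective. By Theorem \ref{thm:fund}, so is $\kappa:h(T_0)\to h(\cS)$.

Let $\xi\in h_n(\Lambda)$, and let $\zeta\in h_n(T_0)$ be the element with $\nu\zeta=t\xi-\xi$. The maps $\psi_a$, $\psi_{1-a}$ and $\kappa|_{T_0}$ take values in $\cS_N$. Their composites with the equivalence $\pi_N$ are $\id$, $t$ and $\nu$. Thus \eqref{eq:diff} says that $\iota\xi=\kappa\zeta$ in $h_n(\cS)$.

Consider the semi-split extension of cones
\begin{equation}\label{eq:small}
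M_\infty\indu F'\into\Gamma_{T_0\to\cS}\onto\Gamma_{T_0\to\cB}.
\end{equation}
By what we have just seen, $\iota\xi\in h_n(\indu F')$ vanishes in the middle term. So $\iota\xi=\partial\omega$ for some $\omega\in h_{n+1}(\Gamma_{T_0\to\cB})$. The identity of the middle term maps \eqref{eq:small} to the extension $M_\infty\cS\into\Gamma_{T_0\to\cS}\onto\Sigma T_0$, whose boundary map is $\kappa$. By naturality, $\kappa(b\omega)=\iota\xi=\kappa\zeta$, and therefore $b\omega=\zeta$.

The extension \eqref{eq:small} also maps to \eqref{eq:main}. Hence the image of $\omega$ in $h_{n+1}(Y)\cong h_{n+1}(U'_{-1})$ is $\theta^{-1}j\xi$. Using \eqref{eq:tnu} and the naturality of $b$, we conclude that $b\theta^{-1}j\xi=t\nu\zeta=\xi-t\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:12}]
Let $h$ be the theory \eqref{eq:hH}. Identify $h_n(\Lambda)$ with $H_n(\Lambda A)$ by means of $\gamma$. On $\Lambda A$ we have
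\[
(t\otimes1)\gamma=\gamma't,\qquad\eta\phi_\epsilon=\gamma+\gamma't,
\]
and the sum is orthogonal. By Lemma \ref{lem:corner} ii), the identification commutes with $t$, and $\forg_\epsilon\circ\hyp_\epsilon=1+t$.

Next consider the $*$-homomorphism
\[
\Delta:\M{-\epsilon}A\to\M{-1}(\M{\epsilon}A),\qquad xE_{ik}\mapsto E_{ik}\otimes xE_{ik}.
\]
The isomorphism \eqref{eq:absorb} carries it to a corner inclusion $\iota_2$, so $H$ inverts it. Moreover $(\phi_{-1}\otimes1)\gamma=\Delta\phi_{-\epsilon}$. Thus \eqref{eq:les} and Theorem \ref{thm:fund} give exact sequences
\begin{gather*}
H_n(\M{\epsilon}A)\xrightarrow{\forg_\epsilon}H_n(\Lambda A)\overset{j}\longrightarrow h_n(V')\to{}_\epsilon W'_{n-1}\to0,\\
0\to{}_{-\epsilon}W_{n+1}\to h_n(V')\xrightarrow{b\theta^{-1}}H_n(\Lambda A)\xrightarrow{\hyp_{-\epsilon}}H_n(\M{-\epsilon}A).
\end{gather*}

The rest is formal, as in \cite{karfund}. Take the kernel--cokernel sequences of the factorizations $1-t=(b\theta^{-1})\circ j$ and $1+t=\forg_{-\epsilon}\circ\hyp_{-\epsilon}$, regarding $b\theta^{-1}$ and $\forg_{-\epsilon}$ as maps onto their images. They read
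\begin{gather*}
0\to\im\forg_\epsilon\to\Ker(1-t)\to{}_{-\epsilon}W_{n+1}\to{}_\epsilon W'_{n-1}\to\frac{\Ker\hyp_{-\epsilon}}{\im(1-t)}\to0,\\
0\to\Ker\hyp_{-\epsilon}\to\Ker(1+t)\to{}_{-\epsilon}W'_n\to{}_{-\epsilon}W_n\to\frac{\im\forg_{-\epsilon}}{\im(1+t)}\to0.
\end{gather*}
Divide the first two groups by $\im(1+t)$ in the first sequence, and by $\im(1-t)$ in the second. Splicing the results with their analogues for $-\epsilon$ gives the sequence of the theorem.
\end{proof}

\section{Stability under finite matrices}\label{sec:finite}

The comparison between the fibers of the forgetful and hyperbolic maps can be stated using finite matrices only. It nevertheless requires stability under infinite ones.

\begin{prop}\label{prop:finite}
Let $\ell$ be a field with trivial involution. There is an excisive homology theory $H$ on $\ahas$ that inverts all corner inclusions $A\to M_nA$ with $n<\infty$, for any involutions that make them $*$-homomorphisms, and for which the fiber of
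\[
H(\eta):H(\M{1}\ell)\to H(\Lambda\,\M{1}\ell)
\]
is not isomorphic to the loop object of the fiber of $H(\phi_{-1}):H(\Lambda\ell)\to H(\M{-1}\ell)$.
\end{prop}
\begin{proof}
Let $S(A)$ be the set of isomorphism classes of finite dimensional simple $A$-modules with nonzero action, and let $G(A)$ be the free abelian group on $S(A)$. Restricting modules and counting the composition factors with nonzero action makes $G$ a contravariant functor. The involution of $A$ makes the linear dual of a left module into a left module. This defines a natural involution $d$ of $G(A)$, which permutes $S(A)$. Put
\[
H(A)=\hom\bigl(\Ker(1-d)/\im(1+d),\F_2\bigr).
\]
This is a covariant functor, and $H(A)$ is the space of $\F_2$-valued functions on the fixed points of $d$ in $S(A)$.

Let $I$ be a $*$-ideal of $A$. A simple $A$-module on which $I$ acts nontrivially is simple over $I$. Conversely, a simple $I$-module with nonzero action is an $A$-module in a unique compatible way, by $x(yv)=(xy)v$ for $x\in A$ and $y\in I$. Hence $S(A)=S(A/I)\sqcup S(I)$, compatibly with $d$ and with restriction. It follows that $H$ sends extensions to short exact sequences. Placed in degree zero and given zero boundary maps, $H$ is therefore an excisive homology theory with values in the derived category of $\F_2$-vector spaces.

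Restriction along a corner $A\to M_nA$ with $n<\infty$ gives a bijection $S(M_nA)\to S(A)$. This follows from Morita theory for the unitalization of $A$ and the previous paragraph. So $H$ has the stated stability. Finally, $H(\Lambda A)=0$ for all $A$, because $d$ exchanges the modules on which $e_1\otimes A$ acts nontrivially with those on which $e_2\otimes A$ does. On the other hand $H(\M{\pm1}\ell)=\F_2$. The two objects in the statement are thus $\F_2$ and $\F_2[2]$.
\end{proof}

The same theory violates the conclusions of Corollary \ref{intro:coro} ii) and Theorem \ref{intro:12}. It is not homotopy invariant, and we do not decide here whether stability under finite matrices suffices in Corollary \ref{intro:coro} i).

\begin{thebibliography}{99}

\bibitem{atiyah} M. F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford (2) \textbf{19} (1968), 113--140.

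\bibitem{nine} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus and W. Steimle, \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, Acta Math. \textbf{235} (2025), 149--400.

\bibitem{chn} B. Calm\`es, Y. Harpaz and D. Nardin, \emph{A motivic spectrum representing hermitian K-theory}, arXiv:2402.15136.

\bibitem{clau} F. J. B. J. Clauwens, \emph{The $K$-theory of almost symmetric forms}, Topological structures II, Math. Centre Tracts 115, Math. Centrum, Amsterdam, 1979, 41--49.

\bibitem{ct} G. Corti\~nas and A. Thom, \emph{Bivariant algebraic $K$-theory}, J. Reine Angew. Math. \textbf{610} (2007), 71--123.

\bibitem{cv} G. Corti\~nas and S. Vega, \emph{Bivariant Hermitian $K$-theory and Karoubi's fundamental theorem}, arXiv:2012.09260.

\bibitem{cuntz} J. Cuntz, \emph{$K$-theory and $C^*$-algebras}, Algebraic $K$-theory, number theory, geometry and analysis, Lecture Notes in Math. 1046, Springer, 1984, 55--79.

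\bibitem{hl} M. Hoyois and M. Land, \emph{Grothendieck--Witt theory of derived schemes}, arXiv:2508.08905.

\bibitem{karfund} M. Karoubi, \emph{Le th\'eor\`eme fondamental de la $K$-th\'eorie hermitienne}, Ann. of Math. \textbf{112} (1980), 259--282.

\bibitem{karper} M. Karoubi, \emph{Le th\'eor\`eme de p\'eriodicit\'e en $K$-th\'eorie hermitienne}, arXiv:0810.4707.

\bibitem{ran} A. A. Ranicki, \emph{Algebraic $L$-theory II: Laurent extensions}, Proc. London Math. Soc. (3) \textbf{27} (1973), 126--158.

\bibitem{schl} M. Schlichting, \emph{Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem}, arXiv:1209.0848.

\end{thebibliography}
\end{document}
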